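\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\gsn}{g_{\mathrm{sn}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{The Noether inequality for Gorenstein stable threefolds}
\author{Claude}
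\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Gorenstein stable threefold $X$, possibly non-normal or reducible, satisfies $K_X^3\geq\frac43p_g(X)-\frac{10}3$, by estimating its sectional genus on a general canonical divisor.
The inequality is sharp, it is attained by threefolds which are not limits of canonical models, and it fails for stable threefolds of index two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Noether's inequality $K_S^2\geq 2p_g(S)-4$ for minimal surfaces of general type has a three-dimensional counterpart: the canonical model $X$ of a threefold of general type satisfies
\begin{equation}\label{eq:noether}
K_X^3\geq\tfrac43p_g(X)-\tfrac{10}3.
\end{equation}
Kobayashi \cite{Kobayashi} found infinitely many threefolds for which equality holds; they are said to lie on the \emph{Noether line}.
The inequality itself was proved by M.~Chen \cite{Chen} for smooth $X$, by Catanese, Chen and Zhang \cite{CCZ} in the presence of a smooth minimal model, and by J.~A.~Chen and M.~Chen \cite{CC} for Gorenstein $X$.
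The general case is due to Chen, Chen and Jiang \cite{CCJ}, the last values of $p_g$ being settled by Chen, Hu and Jiang \cite{CHJ}.
The canonical models on the Noether line have been described by Coughlan, Hu, Pignatelli and Zhang \cite{CP,CHPZ}.

All these results require canonical singularities.
The compact moduli spaces of Koll\'ar, Shepherd-Barron and Alexeev \cite{Kollar:2023} parametrise the larger class of \emph{stable} varieties, which may be non-normal, may have many components, and need not be limits of canonical models.
Their geography is therefore a separate problem.
In dimension two, the answer is different from the classical one.
Liu and Rollenske \cite{LR} showed that Noether's inequality fails for Gorenstein stable surfaces, even for normal ones, and that it has to be replaced by $K_S^2\geq p_g(S)-1$.
In higher dimensions, the best bound we know of for arbitrary Gorenstein stable varieties is the non-negativity of the $\Delta$-genus, due to Jingshan Chen and Yongchang Chen \cite{ChenChen}.
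For threefolds it reads $K_X^3\geq p_g(X)-3$.

In this article we determine the optimal inequality in dimension three.
Contrary to what the case of surfaces suggests, nothing is lost: \emph{every Gorenstein stable threefold satisfies \eqref{eq:noether}.}
This is Theorem~\ref{thm:main}.
If equality holds, then $X$ is either a double cover of $\PP^3$ branched in degree ten, or its canonical map has fibres of genus two over a possibly reducible surface of degree $p_g(X)-2$; see Corollary~\ref{cor:equality}.

The theorem cannot be obtained from the case of canonical models by degeneration.
Indeed, for every $d\geq13$ there are normal Gorenstein stable threefolds on the Noether line, with $p_g=3d-2$, which do not deform to canonical models (Proposition~\ref{prop:non-smoothable}).
Moreover, both the dimension and the Gorenstein condition matter.
For Gorenstein stable fourfolds, the optimal slope is $1$ again (Example~\ref{ex:even}), and a single point of index two allows a normal stable threefold to have $K_X^3=\frac12(p_g(X)-1)$ (Example~\ref{ex:index-two}).

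The proof is based on the sectional genus $g(X)=\frac32K_X^3+1$, in terms of which \eqref{eq:noether} becomes $g(X)\geq2p_g(X)-4$.
Unlike the volume, the sectional genus keeps track of the way in which the components of $X$ are glued.
We cut $X$ along those components of the conductor on which the canonical system does not move and show that $g(X)$ is at least the total genus of the pieces into which a general canonical divisor falls.
Then we show that each canonical section, with at most two exceptions, contributes two to this total.
Passing to the moving part of a canonical divisor is common to the proofs of \eqref{eq:noether} quoted above, whose conclusions we do not use.
Clifford's inequality and parity arguments on singular canonical curves are the tools by which Franciosi, Pardini and Rollenske \cite{FPR} and Anthes \cite[Section~2.1]{Anthes} study Gorenstein stable surfaces with $K^2\leq2$.
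We apply them to the moving and to the fixed part of the intersection of two canonical divisors.

Section~\ref{sec:geometry} contains the proof of the inequality and the discussion of equality.
In Section~\ref{sec:moduli} we construct threefolds on the Noether line and compare their number of moduli with that of canonical models.
Section~\ref{sec:further} is about other dimensions and higher index.
Two groups of auxiliary results are proved in the appendices: Appendix~\ref{app:genus} compares the sectional genus of a threefold with that of its divisors, and Appendix~\ref{app:curves} deals with line bundles on nodal curves.

\subsection{Notations and conventions}
A \emph{variety} is a reduced projective scheme of pure dimension over $\CC$; it may be reducible or disconnected.
\emph{Curves} may be non-reduced, and $p_a(C)=1-\chi(\OO_C)$.
We use additive notation for line bundles and keep the same letter for their pull-backs.

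\subsubsection{Stable varieties}
We follow Koll\'ar \cite[Chapter~5]{Kollar:2013}.
A variety $X$ is \emph{demi-normal} if it satisfies $(S_2)$ and is smooth or double normal crossing in codimension one.
We write $\ol X$ for its normalisation and $D\subset X$, $\ol D\subset\ol X$ for the conductor divisors.
The irreducible components of $D$ are called the \emph{conductor components} of $X$.
A connected demi-normal variety is connected in codimension one, and so are its analytic germs, by Hartshorne \cite{Hartshorne}.

Let $A$ be a reduced divisor having no component in $D$.
The pair $(X,A)$ is \emph{semi-log-canonical} if $K_X+A$ is $\mathbb Q$-Cartier and $(\ol X,\ol D+\ol A)$ is log-canonical.
A \emph{stable} variety is a connected semi-log-canonical variety with $K_X$ ample, and we put $p_g(X)=h^0(K_X)$.
We call it \emph{Gorenstein} if $K_X$ is Cartier; the Cohen--Macaulay property is not required.

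\subsubsection{Partial normalisations}
Let $D_1,\dots,D_k$ be some of the conductor components of a demi-normal variety $X$.
The local functions on $\ol X$ which descend to $X$ at the generic points of all other conductor components form a finite $\OO_X$-algebra.
Its spectrum $X'$ is the \emph{partial normalisation along $D_1,\dots,D_k$}.
It is demi-normal, and $X'\to X$ is an isomorphism away from the $D_j$.
The pull-back of $K_X$ is $K_{X'}+A$, where $A$ is the reduced divisor over $\bigcup D_j$.
If $X$ is semi-log-canonical, then so is $(X',A)$.

\subsubsection{The sectional genus}\label{sec:genus}
Let $W$ be a connected demi-normal variety of dimension $n\leq3$ with a line bundle $L$ which is nef and big on every component.
Its \emph{sectional genus} $g(W)$ is defined by
\[2g(W)-2=(K_W+(n-1)L)L^{n-1}.\]
If $W$ is normal, then $g(W)$ does not change on passing to a resolution, it is an integer by Riemann--Roch, and it is non-negative by Fujita \cite{Fujita}; see also H\"oring \cite{Horing}.
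If the $W_i$ are the connected components of the partial normalisation of $W$ along $D_1,\dots,D_k$, then
\begin{equation}\label{eq:additivity}
g(W)-1=\sum_i(g(W_i)-1)+\sum_jL^{n-1}D_j .
\end{equation}
Thus, $g(W)$ is always an integer.
If $L$ is ample, then $g(W)\geq\sum_i g(W_i)\geq0$, because there are at most $k+1$ of the $W_i$.

We also need a version for a surface $R$ with arbitrary singularities and an ample line bundle $L$.
For an irreducible curve $\ell\subset R$, let $b_\ell$ be the number of points of the normalisation of $R$ over a general point of $\ell$.
We define a weighted graph $\GG(R)$ as follows.
\begin{itemize}[label=--]
\item Every irreducible component $R_j$ gives a vertex. Its weight $g_j$ is the sectional genus of the normalisation $R_j^\nu$.
\item Every curve $\ell$ with $b_\ell\geq2$ gives $L\ell$ vertices of weight zero.
Each of them is joined to $R_j$ by one edge for every point of $R_j^\nu$ over a general point of $\ell$.
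\end{itemize}
The \emph{seminormal genus} of $R$ is $\gsn(R)=b_1(\GG(R))+\sum_jg_j$.
If $n_j$ denotes the valency of the vertex $R_j$, then
\begin{equation}\label{eq:gsn}
2\gsn(R)-2\geq\sum_j(2g_j-2+n_j)+\sum_{b_\ell\geq2}(b_\ell-2)L\ell,
\end{equation}
with equality if $\GG(R)$ is connected.
If $R^{(1)},\dots,R^{(k)}\subset R$ are surfaces no two of which share a component, then their graphs are subgraphs of $\GG(R)$ without common edges or common vertices of positive weight.
Hence,
\begin{equation}\label{eq:superadditive}
\gsn(R)\geq\sum_i\gsn(R^{(i)}).
\end{equation}

\subsubsection{Semi-log resolutions}\label{sec:resolution}
We use the following theorem of Koll\'ar \cite[Theorem~16]{Kollar:2008}, cf.\ \cite[Chapter~10]{Kollar:2013}.
Let $U$ be a dense open subset of a variety $W$ which has only smooth and double normal crossing points.
Then there are a projective birational morphism $Y\to W$, which is an isomorphism over $U$, and a reduced divisor $\Sigma\subset Y$ containing every prime divisor disjoint from $U$, with the following properties.
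Every component of the singular locus of $Y$ meets $U$.
Analytically locally, $Y$ is one of the hypersurfaces
\[x_1=0,\qquad x_1x_2=0,\qquad x_1^2=x_2^2x_3,\]
and $\Sigma$ is the zero set of a product of coordinates $x_i$, where $i\geq2$ in the first case and $i\geq3$ in the other two.
We say that such a pair $(Y,\Sigma)$ is \emph{in normal form}.
By Bertini's theorem, applied to all strata, a general member of a base-point free linear system on $Y$ is again in normal form.

On the normalisation one checks that a Cartier divisor supported on $\Sigma$ is locally given by a Laurent monomial in these coordinates; we call it a \emph{monomial divisor}.
Consequently, the coefficient-wise minimum and maximum of two monomial divisors are again Cartier.
At a pinch point, the coefficient of the component $x_1=x_3=0$ is even.
In particular, a reduced monomial divisor on a surface is a nodal curve.

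\section{The geometry of the threefolds}\label{sec:geometry}

Throughout this section, $X$ is a Gorenstein stable threefold with $V:=H^0(K_X)\neq0$.
We put $L=K_X$, and all sectional genera are taken with respect to $L$.
In particular,
\begin{equation}\label{eq:gX}
g(X)=\tfrac32K_X^3+1 .
\end{equation}
We first bound $p_g(X)$ from above and $g(X)$ from below in terms of certain surfaces.
Then we compare the two bounds on each of these surfaces.

\subsection{The canonical linear system}
If $T$ is a variety mapping to $X$, its \emph{rank} $\rk(T)$ is the dimension of the image of $V$ in $H^0(T,L)$.

\begin{definition}
A \emph{cluster} is a connected component of the partial normalisation of $X$ along the conductor components of rank $0$.
A \emph{block} is a connected component of the partial normalisation along those of rank at most $1$.
A block is \emph{moving} if its rank is at least $2$.
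The number of clusters of positive rank is denoted by $w$.
\end{definition}

The rank of an irreducible component of $X$ is at least that of any conductor component lying on it.
Therefore, all irreducible components and all conductor components of a cluster of positive rank have positive rank.
Likewise, those of a moving block have rank at least $2$.

Let $U\subset X$ be the open set of smooth and double normal crossing points which lie neither in the base locus of $V$ nor on a conductor component of rank at most $1$.
We blow up the base ideal of $V$ on the disjoint union of the moving blocks and take a semi-log resolution $(Y,\Sigma)$ of the result with respect to the pre-image of $U$.
Let $\pi\colon Y\to X$ be the natural morphism.
The components of the singular locus of $Y$ correspond to the conductor components of rank at least $2$, and there are monomial divisors $Z$ and $B$ such that
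\[L=M+Z\qquad\text{and}\qquad L=K_Y+B .\]
Here, $Z$ is the pre-image of the base scheme.
The line bundle $M$ is generated by $V$ and defines a morphism $\varphi\colon Y\to\PP(V)$.
On the normalisation of $Y$, the sum of $B$ and the conductor is the crepant pull-back of the boundary of the log-canonical pair $(\ol X,\ol D)$.
Hence, the coefficients of $B$ are integers $\leq1$.

We fix a general $s\in V$.
The connected components of its zero scheme, as a section of $M$, will be called the \emph{moving surfaces}.
They are in normal form, and each of their irreducible components and double curves meets $\pi^{-1}(U)$.
In particular, $L$ is nef and big on the former and has positive degree on the latter.

\begin{lemma}\label{lem:count}
We have $p_g(X)\leq w+\sum_S\rk(S)$, where $S$ runs through the moving surfaces.
\end{lemma}
\begin{proof}
Suppose that $t\in V$ vanishes on all moving surfaces.
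Then $t/s$ is a regular function on $Y$, so it is constant on every irreducible component of $X$ of rank at least $2$.
It is also constant on those of rank $1$, and $t$ vanishes on those of rank $0$.
The constants on both sides of a conductor component of positive rank agree, as $s$ does not vanish on it.
Thus, $t$ is determined by one constant for each cluster of positive rank.
\end{proof}

\begin{lemma}\label{lem:genus}
We have $g(X)\geq\sum_Sg(S)$.
If some conductor component has rank $0$, then $g(X)\geq2w+\sum_Sg(S)$.
\end{lemma}
\begin{proof}
By \eqref{eq:additivity}, $g(X)$ is at least the sum of the genera of the clusters of positive rank.
Let $W$ be such a cluster and let $R\subset W$ be the reduced zero locus of $s$.
It contains no irreducible component and no conductor component of $W$, so $g(W)\geq\gsn(R)$ by Proposition~\ref{prop:monotone}.

Let $S$ be a moving surface lying over $W$, with image $R_S\subset R$.
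The morphism $S\to R_S$ is an isomorphism over $U$, and so it is one over the general points of the images of the components and the double curves of $S$.
These span a connected subgraph of $\GG(R_S)$, and \eqref{eq:additivity}, applied to the normalisation of $S$, gives $\gsn(R_S)\geq g(S)$.
No two of the $R_S$ share a component.
Thus, the first claim follows from \eqref{eq:superadditive}.

If some conductor component has rank $0$, then the divisor $A\subset W$ lying over such components is non-zero for every cluster $W$, because $X$ is connected in codimension one.
It is contained in $R$ and shares no component with any $R_S$.
Since $K_W+A=L$, Lemma~\ref{lem:boundary} gives $\gsn(A)\geq2$, and we conclude by \eqref{eq:superadditive} again.
\end{proof}

\subsection{The moving surfaces}
Let $S$ be a moving surface.
We restrict $Z$ and $B$ to $S$ and define effective monomial divisors on $S$ by
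\begin{align*}
N&=\max\{-B,0\}, & \Gamma&=\min\{B+N,Z\},\\
\Lambda&=\max\{Z-N,0\}, & \Gamma_0&=B+N-\Gamma .
\end{align*}
Thus, $\Gamma+\Gamma_0$ is the reduced sum of the curves with coefficient $1$ in $B$, and $\Gamma$ consists of those which lie in $Z$.
We have $\Gamma\leq\Lambda\leq Z$, and adjunction gives
\begin{equation}\label{eq:KS}
K_S=L+M+N-\Gamma-\Gamma_0 .
\end{equation}

\begin{lemma}\label{lem:surface}
Let $S$ be a moving surface lying over the block $P$.
\begin{enumerate}[label=\alph*)]
\item\label{it:gamma0} The image $\pi(\Gamma_0)$ is a finite set which is disjoint from the base locus.
\item\label{it:vanishing} Every effective Cartier divisor $T\in|L|$ on $S$ has $h^0(\OO_T)=1$ and $h^1(\OO_T)=g(S)$.
\item\label{it:connected} If $\rk(S)\geq2$, then $S$ is the only moving surface over $P$.
\item\label{it:lambda} Assume that $\rk(S)\geq2$ and that some surface in $P$ maps into the base locus or onto a conductor component of rank at most $1$. Then $L\Lambda>0$.
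\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $E\subset Y$ be a prime divisor with coefficient $1$ in $B$ which is not contained in $Z$.
Then $\pi(E)$ is not contained in the base locus.
If $\pi(E)$ is a surface, it is a conductor component of rank $1$.
In this case $\varphi(E)$ is a point, so that $E\cap S=\emptyset$.
Otherwise, $s$ has finitely many zeros on $\pi(E)$, and every component of $E\cap S$ is mapped to a point.
This is not a base point since, by Bertini's theorem, no component of $E\cap S$ is contained in $Z$.

b) Let $\eta\colon\ol S\to S$ be the normalisation, which is smooth, and let $\delta\subset\ol S$ be the conductor.
The quotient $\eta_*\OO_{\ol S}/\OO_S$ is the anti-invariant direct summand of $\eta_*\OO_\delta$.
As $L$ is ample on $\delta$, we have $H^0(\delta,-L)=0$, and $H^1(\ol S,-L)=0$ by Ramanujam's vanishing theorem.
Hence, $H^1(S,-L)=0$ and $h^0(\OO_T)=1$.
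Finally, $p_a(T)=g(S)$ by adjunction.

c) Let $Y_i$ be the irreducible components of $Y$ over $P$ and let $S_i\subset Y_i$ be the zero set of $s$ as a section of $M$.
If $\dim\varphi(Y_i)\geq2$, then $S_i$ is irreducible.
If $\dim\varphi(Y_i)=1$, then the components of $S_i$ are images of fibres of the Stein factorisation of $Y_i^\nu\to\varphi(Y_i)$.
A component $\Delta\subset Y_i$ of the singular locus of $Y$ has rank at least $2$, so it is not contracted to a point by $\varphi$.
In both cases, $\Delta$ therefore meets every irreducible component of $S_i$.
It follows that if $S_i\subset S$ and $Y_j$ meets $Y_i$, then $S_j\subset S$.
Since $\rk(S)\geq2$, some component of $S$ is not contracted to a point by $\varphi$, and this component is one of the irreducible $S_i$.
Hence, $S$ contains all of them.

d) Let $\ol X_i$ be a component of the normalisation of $P$ containing a surface as in the statement.
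Write the divisor of $s$ on $\ol X_i$ as $S'+F$, where $F$ is the fixed part of $V$.
By \ref{it:connected}, the non-zero reduced divisor $S'$ is the birational image of the part $\ol S_i$ of $\ol S$ which lies over $\ol X_i$.
Let $D'\leq\ol D$ be the divisor on $\ol X_i$ over the conductor components of rank at most $1$.
By assumption, $F+D'\neq0$.
The divisors $S'$ and $F+D'$ have a curve $\ell$ in common.
Indeed, if $F\neq0$, this holds as the ample divisor $S'+F$ is connected in codimension one, and if $F=0$, then $S'$ is ample.

Let $E\subset\ol S_i$ be a curve mapping onto $\ell$, so that $LE>0$.
Pulling back $K_{\ol X}+\ol D+F+S'$ to the normalisation of $Y$ and restricting to $\ol S_i$, we see that the different $\Diff_{S'^\nu}(\ol D+F)$ is the push-forward of $\delta+B+Z$.
It has a positive coefficient at every curve over $\ell$.
In fact, on a general hyperplane section, which is a normal surface, it is the sum of the effective divisor $\Diff_{S'^\nu}(0)$ and the restriction of $\ol D+F$ in the sense of Mumford (cf.\ \cite[Section~4.1]{Kollar:2013}), and $\ol D+F$ contains $\ell$.
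As $\ell$ does not meet the pre-image of $U$, the curve $E$ is not a component of $\delta$.
So its image in $S$ has a positive coefficient in $B+Z=Z-N+\Gamma+\Gamma_0$.
It is not contained in $\Gamma_0$ by \ref{it:gamma0}, and $\Gamma\leq\Lambda$.
Thus, it is a component of $\Lambda$, and $L\Lambda>0$.
\end{proof}

The main step is the following estimate.

\begin{proposition}\label{prop:moving}
Let $S$ be a moving surface of rank $r$.
Then $g(S)\geq2r-2$.
If $r=1$ or $L\Lambda>0$, then $g(S)\geq2r$.
\end{proposition}
\begin{proof}
If $r=1$, then $M$ is trivial on $S$ and $K_S=(Z-\Gamma)+N-\Gamma_0$ by \eqref{eq:KS}.
Since $L\Gamma_0=0$, we get $2g(S)-2\geq L^2>0$, and so $g(S)\geq2$.

Now let $r\geq2$.
Let $t\in V$ be general and let $C\subset S$ be its zero scheme as a section of $M$.
This is a nodal curve all of whose components meet $\pi^{-1}(U)$.
We have $\rk(C)=r-1$ since $h^0(\OO_S)=1$.
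By Lemma~\ref{lem:surface}~\ref{it:gamma0}, the divisor $C+Z\in|L|$ is disjoint from $\Gamma_0$.
The map $\OO_{C+Z}\to\OO_C\oplus\OO_Z$ is surjective outside a finite set, so that Lemma~\ref{lem:surface}~\ref{it:vanishing} yields
\begin{equation}\label{eq:split}
g(S)\geq h^1(\OO_C)+h^1(\OO_Z).
\end{equation}

\emph{The moving curve.}
Let $C_j$ be a connected component of $C$ and let $r_j$ be its rank.
By \eqref{eq:KS},
\[\omega_{C_j}=(3M+(Z-\Gamma)+N)|_{C_j},\]
and $(Z-\Gamma)+N$ restricts to an effective divisor on $C_j$.
If $MC_j>0$, then $r_j\geq2$, and $MC_j\geq2r_j-2$ by Lemma~\ref{lem:clifford}.
In this case,
\begin{equation}\label{eq:Cj}
2p_a(C_j)-2\geq6r_j-6+(Z-\Gamma)C_j ,
\end{equation}
and so $p_a(C_j)\geq3r_j-2\geq2r_j$.
If $MC_j=0$, then $M$ is trivial on $C_j$, $r_j=1$ and $p_a(C_j)\geq1$.
Thus, $p_a(C_j)\geq2r_j$ holds unless $MC_j=0$ and $p_a(C_j)=1$.
We call such components \emph{special}.

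Let $\rho$ be the rank of the union of the special components.
There are at least $\rho$ of them, and the ranks of the other components add up to at least $r-1-\rho$.
Therefore,
\begin{equation}\label{eq:h1C}
h^1(\OO_C)\geq2(r-1-\rho)+\rho=2r-2-\rho .
\end{equation}

\emph{The fixed curve.}
A special component satisfies $(Z-\Gamma)C_j=0$ and $ZC_j=LC_j>0$, so it meets $\Gamma$.
Hence, an element of $V$ which vanishes on $C\cap\Gamma$ as a section of $M$ vanishes on all special components.
Let $\Gamma_1,\dots,\Gamma_c$ be those connected components of the nodal curve $\Gamma$ which meet $C$.
Since $t$ restricts to a non-zero section of $M|_{\Gamma_i}$ vanishing on $C\cap\Gamma_i$, we get
\begin{equation}\label{eq:rho}
\rho\leq\sum_{i=1}^c\bigl(h^0(\Gamma_i,M)-1\bigr).
\end{equation}
By \eqref{eq:KS}, $\omega_{\Gamma_i}-M=(L+N)|_{\Gamma_i}$.
This is nef, because $N$ and $\Gamma$ have no common component.
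By Lemma~\ref{lem:nef}, we have $h^0(\Gamma_i,M)\leq p_a(\Gamma_i)$, with strict inequality if $(L+N)\Gamma_i>0$.
As $\Gamma\subset Z$, it follows that
\begin{equation}\label{eq:h1Z}
h^1(\OO_Z)\geq\sum_{i=1}^cp_a(\Gamma_i)\geq\rho+c .
\end{equation}
Together with \eqref{eq:split} and \eqref{eq:h1C}, this proves $g(S)\geq2r-2+c$.

\emph{The case $L\Lambda>0$.}
We have to show that $h^1(\OO_Z)\geq\rho+2$.
The effective divisor $N'=\Lambda-Z+N=\max\{N-Z,0\}$ has no component in common with $\Lambda$, and \eqref{eq:KS} gives $K_S+\Lambda=2L+N'-\Gamma-\Gamma_0$.
Likewise, $Z-\Lambda=\min\{Z,N\}$ has no component in common with $\Gamma$, so that $\Gamma\Lambda\leq\Gamma Z=L\Gamma-M\Gamma$.
Using $\Gamma_0\Lambda=0$ and $L\Gamma\leq L\Lambda$, we obtain
\begin{equation}\label{eq:Lambda}
2p_a(\Lambda)-2\geq2L\Lambda-\Gamma\Lambda\geq L\Lambda+M\Gamma>M\Gamma .
\end{equation}
Note that $h^1(\OO_Z)\geq h^1(\OO_\Lambda)\geq p_a(\Lambda)$.

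If $c\geq2$, we are done by \eqref{eq:h1Z}.
If $c=0$, then $\rho=0$, and $p_a(\Lambda)\geq2$ by \eqref{eq:Lambda}.
Finally, let $c=1$.
If $(L+N)\Gamma_1>0$, then \eqref{eq:rho} gives $\rho\leq p_a(\Gamma_1)-2$.
Otherwise, $2p_a(\Gamma_1)-2=M\Gamma_1=M\Gamma$, and \eqref{eq:Lambda} gives $p_a(\Lambda)\geq p_a(\Gamma_1)+1\geq\rho+2$.
\end{proof}

\subsection{The Noether inequality}
It remains to put the estimates together.

\begin{theorem}\label{thm:main}
Every Gorenstein stable threefold $X$ satisfies
\[K_X^3\geq\tfrac43p_g(X)-\tfrac{10}3 .\]
Moreover, the following holds.
\begin{enumerate}[label=\alph*)]
\item\label{it:rank0} If the base locus of $|K_X|$ contains a conductor component, then $K_X^3\geq\frac43p_g(X)-\frac23$.
\item\label{it:rank1} If some conductor component has rank at most $1$, or if the base locus contains a surface, or if the canonical image has dimension at most $1$, then $K_X^3\geq\frac43p_g(X)-2$.
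\end{enumerate}
\end{theorem}
\begin{proof}
Put $p=p_g(X)$; we may assume that $p\geq1$.
By \eqref{eq:gX}, the three inequalities are equivalent to $g(X)\geq2p-4$, $g(X)\geq2p$ and $g(X)\geq2p-2$, respectively.

Suppose that one of the hypotheses in \ref{it:rank1} holds.
We claim that $g(S)\geq2\rk(S)$ for every moving surface $S$.
If the canonical image has dimension at most $1$, then all of them have rank $1$.
If there is a conductor component of rank at most $1$, then every block contains a surface over such a component, as $X$ is connected in codimension one.
In the remaining case, $X$ is the only block and it contains a surface in the base locus.
So the claim follows from Lemma~\ref{lem:surface}~\ref{it:lambda} and Proposition~\ref{prop:moving}.

If some conductor component has rank $0$, then Lemmas~\ref{lem:count} and~\ref{lem:genus} now give
\[g(X)\geq2w+2\sum_S\rk(S)\geq2p .\]
If there is none, then $w=1$, and they give $g(X)\geq2\sum_S\rk(S)\geq2p-2$.
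This proves \ref{it:rank0} and \ref{it:rank1}.

If none of the hypotheses in \ref{it:rank1} holds, then $X$ is the only block and there is a moving surface $S$ of rank $r\geq2$.
It is the only one by Lemma~\ref{lem:surface}~\ref{it:connected}, so $r\geq p-1$ by Lemma~\ref{lem:count}.
Hence, $g(X)\geq g(S)\geq2r-2\geq2p-4$.
\end{proof}

\begin{corollary}\label{cor:equality}
Let $X$ be a Gorenstein stable threefold with $K_X^3=\frac43p_g(X)-\frac{10}3$.
Then the base locus of $|K_X|$ has dimension at most one, and one of the following holds.
\begin{enumerate}[label=\roman*)]
\item The canonical map is a double cover $X\to\PP^3$ branched in degree $10$.
\item The canonical image has dimension two, and its two-dimensional part has degree $p_g(X)-2$.
Over a general point of each two-dimensional component, the fibre of $\varphi$ is a connected nodal curve of arithmetic genus $2$.
\end{enumerate}
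\end{corollary}
\begin{proof}
We are in the last case of the preceding proof, and all inequalities there are equalities.
In the notation of the proof of Proposition~\ref{prop:moving}, this forces $c=0$.
So $C$ is disjoint from $\Gamma$ and has no special components.
Furthermore, $p_a(C_j)=2r_j$ for all $j$, and $\sum_jr_j=\rk(C)=p_g(X)-2$.

Suppose that $MC_j>0$ for some $j$.
Then \eqref{eq:Cj} gives $r_j=2$ and $ZC_j=0$.
Since $C+Z$ is connected, we get $C=C_j$ and $Z\cap S=\emptyset$.
In particular, $p_g(X)=4$ and $K_X^3=2$.
On every component of the normalisation of $Y$, the divisor $S+Z$ is nef and big, hence connected, and $S$ is non-zero.
Therefore, $Z=0$, and the canonical map is a finite morphism of degree $2$ onto $\PP^3$.
As $X$ satisfies $(S_2)$, the direct image of $\OO_X$ is reflexive, so it splits as $\OO\oplus\OO(-k)$.
The canonical bundle formula gives $k=5$.

Otherwise, $C$ consists of $p_g(X)-2$ connected curves of genus $2$, each of which is contracted by $\varphi$.
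Their images are distinct points, because $\rk(C)=p_g(X)-2$.
Since $C$ is the pre-image of a general linear subspace of codimension two, we are in the second case.
\end{proof}

\section{Remarks about the moduli spaces on the Noether line}\label{sec:moduli}

By \eqref{eq:gX}, the volume of a Gorenstein stable threefold is even.
So the possible invariants on the Noether line are $K_X^3=4d-6$ and $p_g(X)=3d-2$ with $d\geq2$.
All of them are attained by normal crossing threefolds.

\begin{example}\label{ex:reducible}
Let $T$ be a general hypersurface of degree $10$ in $\PP(1,1,1,2,5)$, or a general complete intersection of type $(6,6)$ in $\PP(1,1,2,2,3,3)$, or the quotient of the Fermat quintic by the free action $x_i\mapsto\zeta^ix_i$ of $\ZZ/5$.
In each case, $T$ is a smooth threefold with $K_T=0$ and $H^1(\OO_T)=0$.
A coordinate of weight one defines a smooth ample divisor $F\subset T$ with $F^3=K_F^2=1$, and $p_g(F)=2$, $1$ or $0$, respectively.

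For $d\geq3$, we let $X$ be the result of glueing $d$ copies of $T$ to $F\times\PP^1$ along $d$ distinct fibres.
For $d=2$, we glue two copies of $T$ to each other along $F$.
Then $X$ has only double normal crossings, and $K_X$ restricts to $F$ on $T$ and to $K_F\boxtimes\OO(d-2)$ on $F\times\PP^1$.
So $X$ is Gorenstein and stable.
The residue map $H^0(K_T+F)\to H^0(K_F)$ is surjective with one-dimensional kernel, and therefore
\[K_X^3=4d-6,\qquad p_g(X)=d+(d-1)p_g(F).\]
For $p_g(F)=2$, these threefolds lie on the Noether line.
For $d=2$, the other two choices of $T$ give equality in parts \ref{it:rank1} and \ref{it:rank0} of Theorem~\ref{thm:main}.
\end{example}

Coughlan, Hu, Pignatelli and Zhang \cite[Theorem~1.1]{CHPZ} proved that, for $d\geq5$, the moduli space of canonical models with $K_X^3=4d-6$ and $p_g(X)=3d-2$ has dimension
\begin{equation}\label{eq:dimension}
169d-56\lceil d/4\rceil+16\leq155d+16 .
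\end{equation}
The moduli space of stable threefolds is larger.
To see this, we use the toric construction of Coughlan and Pignatelli \cite{CP} outside the range in which it yields canonical singularities.

\begin{proposition}\label{prop:non-smoothable}
For every $d\geq13$, there is an irreducible family of normal Gorenstein stable threefolds with $K_X^3=4d-6$ and $p_g(X)=3d-2$ which has at least $170d-165$ moduli.
Its general member is not a stable limit of threefolds with canonical singularities.
\end{proposition}
\begin{proof}
Put $u=d-3\geq10$.
Let $\FF\to\PP^1$ be the $\PP(1,1,2,5)$-bundle obtained as the quotient of $(\CC^2\setminus0)\times(\CC^4\setminus0)$ by the action of $(\CC^*)^2$ with weights
\[
\begin{array}{cc|cccc}
t_0&t_1&x_0&x_1&y&z\\\hline
1&1&u&-2u-3&0&0\\
0&0&1&1&2&5
\end{array}
\]
and let $X\subset\FF$ be a general hypersurface of bidegree $(0,10)$ of the form
\[z^2=f:=\sum_{j+2k\leq10}a_{jk}(t_0,t_1)\,x_0^{10-j-2k}x_1^jy^k .\]
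The form $a_{jk}$ has degree $u(3j+2k-10)+3j$.
As $u\geq10$, this is non-negative if and only if $3j+2k\geq10$.

\emph{The singularities.}
Since $z^2$ and $y^5$ occur, $X$ lies in the open set over which the action is free.
In particular, $X$ is Gorenstein.
By Bertini's theorem, it is smooth outside the curve $x_1=y=z=0$, hence normal.
Near a point of this curve, $X$ is the double cover of $\mathbb A^3$, with coordinates $t$, $x=x_1$ and $y$, branched along
\[f=x^2(a_{22}y^2+a_{31}xy+a_{40}x^2)+(\text{terms of order at least $5$ in $x,y$}).\]
By \cite[Proposition~5.20]{KM}, $X$ is log-canonical if $(\mathbb A^3,\frac12\{f=0\})$ is.
The crepant pull-back of this boundary to the blow-up of $x=y=0$ is $E+\frac12B'$, where $E$ is exceptional and $B'$ is the strict transform.
On $E$, the divisor $\frac12B'$ cuts out $\{x=0\}+\frac12\{a_{22}y^2+a_{31}xy+a_{40}x^2=0\}$, which has simple normal crossing support for general coefficients.
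So $X$ is log-canonical by inversion of adjunction \cite[Theorem~5.50]{KM}.

\emph{The invariants.}
Let $F$ and $H$ be the classes of bidegree $(1,0)$ and $(0,1)$.
The nef cone of $\FF$ is spanned by $F$ and $H+uF$, so $K_X=H+(u+1)F$ is ample.
From $H^3F=\frac1{10}$ and $(H+uF)(H-(2u+3)F)H^2=0$ we get $H^4=\frac d{10}$, and hence $K_X^3=d+3(u+1)=4d-6$.
The products of $x_0$ with forms of degree $1$ and of $x_1$ with forms of degree $3u+4$ give $3d-2$ independent canonical sections.
By Theorem~\ref{thm:main}, there are no others.

\emph{The number of moduli.}
For $k=0,\dots,5$, the admissible exponents $j$ form the intervals $[4,10]$, $[3,8]$, $[2,6]$, $[2,4]$, $[1,2]$ and $[0,0]$.
These are $24$ pairs, with $\sum j=114$ and $\sum k=38$.
Thus, $f$ depends on $\sum(\deg a_{jk}+1)=178u+366$ parameters.

The canonical image is the scroll $\PP(\OO(1)\oplus\OO(3u+4))$, which has a unique ruling.
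So an isomorphism between two members of the family preserves the line bundles $F$ and $H$.
For $b<10$, the sections of $aF+bH$ on $X$ are exactly the polynomials of bidegree $(a,b)$, because $\OO(b-10)$ has no $H^0$ or $H^1$ on $\PP(1,1,2,5)$.
Therefore, the isomorphism is induced by a bigraded automorphism of the polynomial ring.
It can only rescale $z$, as the equations have no term which is linear in $z$.
Such automorphisms are composed of a linear change of $t_0,t_1$, of scalings of the other four variables, and of substitutions
\[x_0\mapsto x_0+\alpha x_1,\qquad y\mapsto y+\beta x_0x_1+\gamma x_1^2,\]
with forms $\alpha$, $\beta$, $\gamma$ of degree $3u+3$, $u+3$ and $4u+6$.
They form a group of dimension $8u+23$, in which $(\CC^*)^2$ preserves every hypersurface.
This leaves at least $(178u+366)-(8u+21)=170d-165$ moduli.

The volume is constant in a stable family.
So is $p_g=h^3(\OO)$ if the fibres are log-canonical, by Koll\'ar and Kov\'acs \cite{KK}.
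Hence, those members which are limits of canonical models lie in a closed subset of the moduli space of stable threefolds whose dimension is bounded by \eqref{eq:dimension}.
For $d\geq13$, we have $170d-165>155d+16$.
\end{proof}

\section{Further remarks and questions}\label{sec:further}

One construction shows the limits of Theorem~\ref{thm:main} in two directions.
Let $R$ be the section ring of a line bundle of degree $m\geq3$ on an elliptic curve.
It is Gorenstein with $a$-invariant $0$ and generated in degree one, and $\Spec R$ is log-canonical.
Let $(w_1,\dots,w_n)$ be one of $(2,3)$, $(1,4,6)$ and $(1,1,2,5)$, and put $e=1+\sum w_i$.
For a general $h\in R_e$, we define
\[X=\Proj R[x_1,\dots,x_n]\big/\bigl(x_1^{e/w_1}+\dots+x_n^{e/w_n}+h\bigr),\qquad\deg x_i=w_i .\]
The punctured affine cone over $X$ is smooth over $\Spec R$ where some $x_i$ is non-zero.
It is smooth at the remaining points, because $h$ has simple zeros.
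So it is log-canonical, and $\CC^*$ acts freely on it, except for the orbit $R_{>0}=x_1=0$ in the case $(1,4,6)$, whose stabiliser has order two.
The graded ring is Gorenstein with $a$-invariant $1$.
Therefore, $X$ is a normal stable variety of dimension $n$ with $K_X=\OO_X(1)$, and
\[K_X^n=\frac{me}{w_1\cdots w_n},\qquad p_g(X)=m+\#\{i\mid w_i=1\}.\]

\subsection{Comparison with other dimensions}

\begin{example}\label{ex:even}
The weights $(2,3)$ give Gorenstein stable surfaces with $K_X^2=p_g(X)=m$.
These are the familiar elliptic surfaces over an elliptic curve with the zero section contracted.
The weights $(1,1,2,5)$ give Gorenstein stable fourfolds with $K_X^4=m=p_g(X)-2$.
Thus, the bound $K_X^n\geq p_g(X)-n$ of \cite{ChenChen} has the optimal slope for $n=2$ and $n=4$, but not for $n=3$.
\end{example}

The canonical curves of these surfaces consist of $m$ elliptic curves through the singular point.
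They correspond to the special components in the proof of Proposition~\ref{prop:moving}, which contribute only one to the genus.
On a threefold, the curve $\Gamma$ contributes the other half, by \eqref{eq:h1Z}.

\begin{question}
What is the optimal slope for Gorenstein stable varieties of odd dimension $n\geq5$?
\end{question}

\subsection{Threefolds of higher index}

\begin{example}\label{ex:index-two}
The weights $(1,4,6)$ give normal stable threefolds with $K_X^3=\frac m2$ and $p_g(X)=m+1$.
They violate \eqref{eq:noether} for every $m\geq3$, although $2K_X$ is Cartier and $K_X$ is Cartier outside a single point.
So \eqref{eq:noether} holds for stable threefolds which have canonical singularities or are Gorenstein, but not if both conditions are dropped.
\end{example}

\begin{question}
Is there a constant $c$ such that $K_X^3\geq\frac12p_g(X)-c$ holds for all stable threefolds with $2K_X$ Cartier?
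\end{question}

\appendix

\section{The sectional genus of divisors}\label{app:genus}

Here we prove the two results on the seminormal genus which were used in Lemma~\ref{lem:genus}.
The first is modelled on the fact that the genus of a degenerating curve is at least that of the reduced special fibre.
We keep the notation of Section~\ref{sec:genus}.

\begin{proposition}\label{prop:monotone}
Let $W$ be a connected demi-normal threefold with an ample line bundle $L$.
Let $s\in H^0(L)$ be a section which vanishes on no irreducible component and on no conductor component of $W$, and let $R$ be its reduced zero locus.
Then $g(W)\geq\gsn(R)$.
\end{proposition}
\begin{proof}
Let $\sum m_jR_j$ be the divisor of $s$ and put $d_j=L^2R_j\geq1$, so that $L^3=\sum m_jd_j$.
Let $H\in|kL|$ be a general very ample divisor.
It is a connected demi-normal surface; let $\ol H$ be its normalisation.
The curves $T_j=R_j\cap H$ are irreducible, their normalisations are the pre-images of $H$ in the $R_j^\nu$, and so
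\begin{equation}\label{eq:Tj}
2g(T_j^\nu)-2=k\bigl(2g_j-2+(k-1)d_j\bigr).
\end{equation}
The points at which $R\cap H$ has several branches are the $kL\ell$ points on each curve $\ell$ with $b_\ell\geq2$, and there it has $b_\ell$ branches.
The pre-image of $R\cap H$ in each component of $\ol H$ supports an ample divisor, so it is connected and meets all conductor curves.
Hence, $R\cap H$ is connected, and so is $\GG(R)$.

We take a log resolution of $\ol H$ and run the minimal model program over $\ol H$.
This gives a birational morphism $\mu\colon H'\to\ol H$ and a dlt pair $(H',\Theta)$ with $K_{H'}+\Theta$ nef over $\ol H$, where $\Theta$ is the reduced sum of the exceptional curves and the strict transforms of the $T_j$ and the conductor.
The components of $\Theta$ are smooth, and at most two of them pass through any point.
If a component $E$ meets the others in $n(E)$ points, then adjunction gives
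\begin{equation}\label{eq:dlt}
(K_{H'}+\Theta)E\geq2g(E)-2+n(E).
\end{equation}

Let $x\in\ell\cap H$ with $b_\ell\geq2$.
We form a graph whose vertices are the $b_\ell$ branches of $R\cap H$ at $x$ and the $\mu$-exceptional curves over $x$.
It has an edge for every point over $x$ in which two of these curves meet on $H'$.
It also has an edge for every branch of the conductor of $H$ at $x$ which splits into two branches on $\ol H$; this edge joins the curves met by their strict transforms.
The graph is connected, because $\mu$ has connected fibres and the germ $(H,x)$ is connected in codimension one.
The valency of an exceptional curve $E$ is at most $n(E)$.
That of a branch is at most one, hence equal to one.
In a connected graph, the valencies diminished by two add up to at least $-2$.
Therefore,
\begin{equation}\label{eq:local}
\sum_{E\text{ over }x}(n(E)-2)\geq b_\ell-2 .
\end{equation}
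Letting $x$ vary, we also see that $n(T_j)\geq kn_j$.

Let $\sum m_EE$ be the divisor of $s$ on $H'$; it contains all curves in \eqref{eq:local}.
By the projection formula and adjunction on $W$,
\[\sum_Em_E(K_{H'}+\Theta)E=(K_{H'}+\Theta)L=k\Bigl(2g(W)-2+(k-2)L^3+\sum_jd_j\Bigr).\]
On the left, the summands belonging to exceptional curves are non-negative.
So the sum does not increase if we replace $m_E$ by $1$ for the curves in \eqref{eq:local} and by $0$ for the other exceptional curves.
Now we apply \eqref{eq:dlt}, \eqref{eq:Tj} and \eqref{eq:local}, and divide by $k$.
The result is
\begin{align*}
2g(W)-2&\geq\sum_jm_j(2g_j-2+n_j)+\sum_j(m_j-1)d_j+\sum_{b_\ell\geq2}(b_\ell-2)L\ell\\
&=2\gsn(R)-2+\sum_j(m_j-1)(2g_j-2+n_j+d_j),
\end{align*}
where we used that \eqref{eq:gsn} is an equality.
The last sum is non-negative unless $g_j=n_j=0$ for some $j$.
In that case $\GG(R)$ is a single vertex and $\gsn(R)=0\leq g(W)$.
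\end{proof}

\begin{lemma}\label{lem:boundary}
Let $(W,A)$ be a semi-log-canonical threefold pair with $A\neq0$ reduced and $L=K_W+A$ ample and Cartier.
Then $\gsn(A)\geq L^2A+1\geq2$.
\end{lemma}
\begin{proof}
On the normalisation of $A$, we have $L=K_{A^\nu}+\Diff$.
We claim that $\Diff$ is reduced and lies over curves $\ell$ with $b_\ell\geq2$.
This can be checked on a general hyperplane section, where it is part of the classification of Gorenstein semi-log-canonical surface pairs, see \cite[Section~2.2]{LR}.
We recall the reason.

A log-canonical surface germ with non-zero reduced boundary and Cartier log-canonical divisor has either one boundary branch, with different $0$, or two, with different $1$ on each \cite[Theorem~4.15]{KM}.
The glueing involution on the normalised conductor preserves the different.
It does not fix a point where the different is $1$, since the residue of a local generator of $L$ is anti-invariant \cite[Proposition~5.8]{Kollar:2013} and has a simple pole there.
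Thus, starting from a branch of $A$ with non-zero different and passing through glued branches of the conductor, we traverse a chain of germs with two boundary branches each.
This chain can only end in a second branch of $A$.

The claim gives $L\cdot\Diff\leq\sum_jn_j$.
By \eqref{eq:gsn}, we conclude that
\[2\gsn(A)-2\geq(K_{A^\nu}+\Diff+L)L=2L^2A.\qedhere\]
\end{proof}

\section{Line bundles on nodal curves}\label{app:curves}

Clifford's inequality can fail on reducible curves, so we include proofs of the two standard substitutes which we have used.
In both, $C$ is a connected nodal curve, $M$ is a globally generated line bundle on $C$, and $Q=\omega_C-M$.
By Riemann--Roch and duality,
\begin{equation}\label{eq:RR}
h^0(M)-h^0(Q)=\deg M+1-p_a(C)=p_a(C)-1-\deg Q .
\end{equation}

\begin{lemma}\label{lem:clifford}
If $Q$ has a section with finitely many zeros, then $\deg M\geq2h^0(M)-2$.
\end{lemma}
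\begin{proof}
There is a section of $M$ which vanishes at none of these zeros.
The two sections define an exact sequence $0\to\OO_C\to M\oplus Q\to\omega_C\to0$, so that $h^0(M)+h^0(Q)\leq p_a(C)+1$.
Adding \eqref{eq:RR} gives the claim.
\end{proof}

\begin{lemma}\label{lem:nef}
If $Q$ is nef, then $h^0(M)\leq p_a(C)$.
The inequality is strict if $\deg Q>0$.
\end{lemma}
\begin{proof}
Let $\mathfrak q$ be any effective divisor in the smooth locus which has the same degree as $Q$ on every component.
Then $h^0(Q-\mathfrak q)\leq1$, with equality only if $Q\cong\OO_C(\mathfrak q)$.
Thus, $h^0(Q)\leq\deg Q+1$, and $h^0(M)\leq p_a(C)$ by \eqref{eq:RR}.

If equality holds, then $M\cong\omega_C(-\mathfrak q)$ and $H^0(\omega_C(-\mathfrak q))=H^0(\omega_C)$ for every choice of $\mathfrak q$.
So all sections of $\omega_C$, and with them all sections of $M$, vanish identically on every component on which $Q$ has positive degree.
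As $M$ is globally generated, there is no such component.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anthes}
Ben Anthes.
\newblock Gorenstein stable surfaces with $K_X^2=2$ and $\chi(\mathcal O_X)=4$.
\newblock arXiv preprint, 2019.

\bibitem{CCZ}
Fabrizio Catanese, Meng Chen, and De-Qi Zhang.
\newblock The Noether inequality for smooth minimal 3-folds.
\newblock {\em Math. Res. Lett.}, 13(4):653--666, 2006.

\bibitem{ChenChen}
Jingshan Chen and Yongchang Chen.
\newblock Positivity of $\Delta$-genera for connected polarized demi-normal schemes.
\newblock arXiv:1709.07398.

\bibitem{CC}
Jungkai~A. Chen and Meng Chen.
\newblock The Noether inequality for Gorenstein minimal 3-folds.
\newblock {\em Comm. Anal. Geom.}, 23(1):1--9, 2015.

\bibitem{CCJ}
Jungkai~A. Chen, Meng Chen, and Chen Jiang.
\newblock The Noether inequality for algebraic 3-folds.
\newblock {\em Duke Math. J.}, 169(9):1603--1645, 2020.
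\newblock With an appendix by J\'anos Koll\'ar.

\bibitem{Chen}
Meng Chen.
\newblock Minimal threefolds of small slope and the Noether inequality for canonically polarized threefolds.
\newblock {\em Math. Res. Lett.}, 11:833--852, 2004.

\bibitem{CHJ}
Meng Chen, Yong Hu, and Chen Jiang.
\newblock The Noether inequality for threefolds and three moduli spaces with minimal volumes.
\newblock arXiv:2407.01276.

\bibitem{CHPZ}
Stephen Coughlan, Yong Hu, Roberto Pignatelli, and Tong Zhang.
\newblock Moduli spaces of threefolds on the Noether line.
\newblock arXiv:2409.17847.

\bibitem{CP}
Stephen Coughlan and Roberto Pignatelli.
\newblock Simple fibrations in $(1,2)$-surfaces.
\newblock {\em Forum Math. Sigma}, 11:e43, 2023.

\bibitem{FPR}
Marco Franciosi, Rita Pardini, and S\"onke Rollenske.
\newblock Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$.
\newblock {\em Math. Nachr.}, 290(5-6):794--814, 2017.

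\bibitem{Fujita}
Takao Fujita.
\newblock Remarks on quasi-polarized varieties.
\newblock {\em Nagoya Math. J.}, 115:105--123, 1989.

\bibitem{Hartshorne}
Robin Hartshorne.
\newblock Complete intersections and connectedness.
\newblock {\em Amer. J. Math.}, 84:497--508, 1962.

\bibitem{Horing}
Andreas H\"oring.
\newblock The sectional genus of quasi-polarised varieties.
\newblock {\em Arch. Math.}, 95(2):125--133, 2010.

\bibitem{Kobayashi}
Masanori Kobayashi.
\newblock On Noether's inequality for threefolds.
\newblock {\em J. Math. Soc. Japan}, 44(1):145--156, 1992.

\bibitem{Kollar:2008}
J\'anos Koll\'ar.
\newblock Semi log resolutions.
\newblock arXiv:0812.3592.

\bibitem{Kollar:2013}
J\'anos Koll\'ar.
\newblock {\em Singularities of the minimal model program}, volume 200 of {\em Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, 2013.

\bibitem{Kollar:2023}
J\'anos Koll\'ar.
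\newblock {\em Families of varieties of general type}, volume 231 of {\em Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, 2023.

\bibitem{KK}
J\'anos Koll\'ar and S\'andor~J. Kov\'acs.
\newblock Log canonical singularities are Du Bois.
\newblock {\em J. Amer. Math. Soc.}, 23(3):791--813, 2010.

\bibitem{KM}
J\'anos Koll\'ar and Shigefumi Mori.
\newblock {\em Birational geometry of algebraic varieties}, volume 134 of {\em Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, 1998.

\bibitem{LR}
Wenfei Liu and S\"onke Rollenske.
\newblock Geography of Gorenstein stable log surfaces.
\newblock {\em Trans. Amer. Math. Soc.}, 368(4):2563--2588, 2016.

\end{thebibliography}
\end{document}
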